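\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gR}{\mathfrak{R}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Rat}{\mathsf{Rat}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\vZ}{\mathcal{Z}}
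\newcommand{\vO}{\mathcal{O}}
\newcommand{\sg}{\mathrm{S}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Geometric realization from a dimension inequality]
{The geometric realization of Khovanov-Lauda-Rouquier algebras
from a dimension inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kang, Kashiwara and Park which
realizes the Khovanov-Lauda-Rouquier algebra of a symmetric
Borcherds-Cartan matrix as the convolution algebra of a quiver with loops.
The two algebras act on the same space of polynomials. An upper bound for the
graded dimension of the convolution algebra shows at once that it acts
faithfully and that the two images agree. The proof uses no localization,
no freeness or parity theorem for homology, and no computation of a product
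in the convolution algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The graded projective modules over the \emph{Khovanov-Lauda-Rouquier algebras}
$R(\alpha)$ of \cite{KL09,R08} categorify the negative half of a quantum group.
For a quiver without loops, Varagnolo and Vasserot \cite{VV11} and Rouquier
\cite{R12} identified $R(\alpha)$ with a convolution algebra $\gR(\alpha)$,
and thereby matched the indecomposable projective modules with the canonical
basis. Kang, Oh and Park \cite{KOP12} extended the definition of $R(\alpha)$ to
Borcherds-Cartan data. Kang, Kashiwara and Park \cite[Theorem~2.8]{KKP13} then
proved that $R(\alpha)\simeq\gR(\alpha)$ for every symmetric Borcherds-Cartan
matrix, using quivers with loops and a torus which rescales the arrows.

The proof in \cite{KKP13}, like the one in \cite{VV11}, has three main steps.
First, the Bruhat filtration and the vanishing of odd homology show that
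$\gR(\alpha)$ is free over a polynomial ring. Second, localization at torus
fixed points shows that the polynomial representation of $\gR(\alpha)$ is
faithful and computes it, which gives an embedding
$R(\alpha)\to\gR(\alpha)$. Third, a transversality argument determines the
leading terms of convolution products, which gives surjectivity.
This method was carried over to generalized quivers by Sauter \cite{Sau13} and
to other coefficient rings by Maksimau \cite{Mak15}, and Webster \cite{Web19}
proved a weighted version of the theorem. Recently Cri\c{s}an \cite{Cri26}
described a wide class of convolution algebras as intersections of two
nil-Hecke algebras, again with the help of localization.

The earlier work closest to ours is Rouquier's proof for quivers without loops
\cite[\S5.4]{R12}, and the idea of comparing graded dimensions is his. He shows
that the geometric side is free over the equivariant cohomology of a point,
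finds its graded rank, and verifies the defining relations in it. This
produces a homomorphism between two algebras of the same size.

In this paper we show that neither the exact size of $\gR(\alpha)$ nor any
relation in it has to be known in advance. An upper bound for its size is
enough, and the three steps above can all be omitted.

Here is the argument in more detail. Let $Q=(I,\Omega)$ be a quiver, let
$\Omega_{i,j}$ be the set of arrows from $i$ to $j$, and let $\alpha$ have
height $m$. Both algebras act on a direct sum $\Pol$ of copies of a graded
polynomial ring $\gP$:
\[
R(\alpha)\xrightarrow{\ \varphi\ }\End(\Pol)\xleftarrow{\ \psi\ }\gR(\alpha).
\]
For a sequence $\nu\in I^\alpha$ and a permutation $w\in\sg_m$, put
\[
c(\nu,w)=\sum_{k<l,\ w^{-1}(k)>w^{-1}(l)}
\bigl(\#\Omega_{\nu_l,\nu_k}-\delta_{\nu_k,\nu_l}\bigr),
\qquad
N(n)=\sum_{\nu,w}\dim\gP_{n-2c(\nu,w)}.
\]
The integer $c(\nu,w)$ appears twice. In Proposition~\ref{prop:basis} it is
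half the degree of a basis element of $R(\alpha)$. In Lemma~\ref{lem:bound} it
measures the dimension of a stratum of the Steinberg-type variety, and this
gives $\dim\gR(\alpha)_n\le N(n)$. Lemma~\ref{lem:gen}, a calculation on two
consecutive steps of a flag, shows that the image of $\psi$ contains that of
$\varphi$. Hence
\[
N(n)=\dim\varphi(R(\alpha)_n)\le\dim\psi(\gR(\alpha)_n)
\le\dim\gR(\alpha)_n\le N(n).
\]
Equality in the second place is the faithfulness of $\psi$, and equality in the
first place then identifies the two algebras (Theorem~\ref{thm:main}).
Freeness and parity follow afterwards (Corollary~\ref{cor:free}).

The separate ingredients are not new. The representation $\varphi$ and the basis
of $R(\alpha)$ come from \cite{KL09,R08,KOP12}, and the braid relation with
loops is also checked by direct expansion in \cite[\S2.2]{Web19}. The strata
are those of \cite{VV11,KKP13}, and Lemma~\ref{lem:gen} rests on the classical
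description of a divided difference by a $\mathbb{P}^1$-bundle.
We prove all of these, and quote only textbook facts on the symmetric group,
field homomorphisms, flags and equivariant homology.

\section{Khovanov-Lauda-Rouquier algebras}\label{sec:KLR}

\subsection{Quivers and Borcherds-Cartan data}

Let $Q=(I,\Omega)$ be a quiver, with loops allowed, in which every set
$\Omega_{i,j}$ is finite. It determines the symmetric Borcherds-Cartan matrix
$a_{ij}=2\delta_{ij}-\#\Omega_{i,j}-\#\Omega_{j,i}$, and all symmetric
Borcherds-Cartan matrices arise in this way. Put
$\gH=\C[\hbar_a\mid a\in\Omega]$ and
\begin{align*}
\cP_i(u,v)&=\prod_{a\in\Omega_{i,i}}(u-v+\hbar_a),\\
\cQ_{i,j}(u,v)&=(1-\delta_{ij})\prod_{a\in\Omega_{i,j}}(v-u+\hbar_a)
\prod_{a\in\Omega_{j,i}}(u-v+\hbar_a).
\end{align*}

Fix an element $\alpha=\sum_i m_i\alpha_i$ of the positive root lattice, of
height $m=\sum_i m_i$. Let $I^\alpha$ be the set of sequences $\nu\in I^m$ in
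which each $i$ occurs $m_i$ times, and let $\gP=\gH[x_1,\dots,x_m]$, with
$\deg\hbar_a=\deg x_k=2$. The symmetric group $\sg_m$, with simple reflections
$s_t=(t,t+1)$, acts on $I^\alpha$ by $(w\nu)_{w(k)}=\nu_k$ and on $\gP$ by
$w(x_k)=x_{w(k)}$. We write $\partial_tf=(s_t(f)-f)/(x_t-x_{t+1})$.

We may and do assume that $\Omega$ is finite, so that each graded piece $\gP_n$
is finite-dimensional. Indeed, only the finitely many arrows with both ends in
the support of $\alpha$ enter the relations below, and the torus factors of the
other arrows act trivially on the varieties of Section~\ref{sec:geom}.
Restoring those arrows just adjoins the corresponding $\hbar_a$ to both
algebras as central variables.

\subsection{Generators and relations}

With $p_i(u,v)=\cP_i(u,v)/(u-v)$, put
\begin{align*}
\overline{\cP}'_i(u,v,z)&=p_i(u,z)p_i(v,z)-p_i(u,z)p_i(v,u)-p_i(u,v)p_i(v,z),\\
\overline{\cP}''_i(u,v,z)&=p_i(u,z)p_i(z,v)+p_i(u,v)p_i(v,z)-p_i(u,v)p_i(u,z),\\
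\overline{\cQ}_{i,j}(u,v,z)&=\bigl(\cQ_{i,j}(u,v)-\cQ_{i,j}(z,v)\bigr)/(u-z).
\end{align*}
These are polynomials, since their residues along $u=v$, $u=z$ and $v=z$ vanish.

\begin{Def}[{\cite{KOP12}, \cite[Definition 1.2]{KKP13}}]
The $\gH$-algebra $R(\alpha)$ has generators $\se(\nu)$ $(\nu\in I^\alpha)$,
$\sx_k$ $(1\le k\le m)$ and $\sr_t$ $(1\le t<m)$, and the following relations.
\begin{enumerate}
\item[(R1)] The $\se(\nu)$ are orthogonal idempotents with sum $1$. The $\sx_k$
commute with each other and with the $\se(\nu)$. Moreover
$\sr_t\se(\nu)=\se(s_t\nu)\sr_t$, and $\sr_t\sr_{t'}=\sr_{t'}\sr_t$ for
$|t-t'|>1$.
\item[(R2)] $(\sr_t\sx_k-\sx_{s_t(k)}\sr_t)\se(\nu)
=\delta_{\nu_t,\nu_{t+1}}(\delta_{k,t+1}-\delta_{k,t})\,
\cP_{\nu_t}(\sx_t,\sx_{t+1})\se(\nu)$.
\item[(R3)] $\sr_t^2\se(\nu)=
\begin{cases}
\bigl(\partial_t\cP_{\nu_t}(\sx_t,\sx_{t+1})\bigr)\sr_t\se(\nu)
&\text{if }\nu_t=\nu_{t+1},\\
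\cQ_{\nu_t,\nu_{t+1}}(\sx_t,\sx_{t+1})\se(\nu)&\text{otherwise.}
\end{cases}$
\item[(R4)] Writing $\sx=(\sx_t,\sx_{t+1},\sx_{t+2})$, the element
$(\sr_{t+1}\sr_t\sr_{t+1}-\sr_t\sr_{t+1}\sr_t)\se(\nu)$ equals
\[
\begin{cases}
\cP_{\nu_t}(\sx_t,\sx_{t+2})\overline{\cQ}_{\nu_t,\nu_{t+1}}(\sx)\se(\nu)
&\text{if }\nu_t=\nu_{t+2}\ne\nu_{t+1},\\
\bigl(\overline{\cP}'_{\nu_t}(\sx)\sr_t
+\overline{\cP}''_{\nu_t}(\sx)\sr_{t+1}\bigr)\se(\nu)
&\text{if }\nu_t=\nu_{t+1}=\nu_{t+2},\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
It is graded by $\deg\se(\nu)=0$, $\deg\sx_k=2$ and
$\deg\sr_t\se(\nu)=2(\#\Omega_{\nu_t,\nu_{t+1}}-\delta_{\nu_t,\nu_{t+1}})$.
\end{Def}

\subsection{The polynomial representation}

Let $\gK$ be the fraction field of $\gP$, and consider the product rings
\[
\Pol=\bigoplus_{\nu\in I^\alpha}\gP\,1_\nu\ \subset\
\Rat=\bigoplus_{\nu\in I^\alpha}\gK\,1_\nu .
\]
The group $\sg_m$ acts on them by $w(f1_\nu)=w(f)1_{w\nu}$. We view
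permutations, and also elements of $\Rat$, as operators on $\Rat$.
For $k\ne l$ define
\begin{gather*}
g_{kl}=\sum_\nu
\frac{\prod_{a\in\Omega_{\nu_l,\nu_k}}(x_k-x_l+\hbar_a)}
{(x_k-x_l)^{\delta_{\nu_k,\nu_l}}}\,1_\nu,\qquad
d_{kl}=\sum_{\nu:\ \nu_k=\nu_l}p_{\nu_k}(x_k,x_l)\,1_\nu,\\
q_{kl}=g_{kl}g_{lk}-d_{kl}d_{lk}=\sum_\nu\cQ_{\nu_k,\nu_l}(x_k,x_l)\,1_\nu .
\end{gather*}
Then $w(g_{kl})=g_{w(k)w(l)}$ and $w(d_{kl})=d_{w(k)w(l)}$. Put
\[
\sigma_t=g_{t,t+1}\,s_t,\qquad r_t=\sigma_t-d_{t,t+1}.
\]
The operator $r_t$ preserves $\Pol$, because for $f\in\gP$
\begin{equation}\label{eq:r}
r_t(f1_{s_t\nu})=\prod_{a\in\Omega_{\nu_{t+1},\nu_t}}(x_t-x_{t+1}+\hbar_a)\cdot
\begin{cases}
s_t(f)\,1_\nu&\text{if }\nu_t\ne\nu_{t+1},\\
(\partial_tf)\,1_\nu&\text{if }\nu_t=\nu_{t+1}.
\end{cases}
\end{equation}
We denote by $\End(\Pol)$ the graded algebra spanned by the homogeneous
$\gH$-linear operators on $\Pol$.

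\begin{Prop}\label{prop:rel}
There is a homomorphism of graded $\gH$-algebras
$\varphi\colon R(\alpha)\to\End(\Pol)$ with $\varphi(\se(\nu))=1_\nu$,
$\varphi(\sx_k)=x_k$ and $\varphi(\sr_t)=r_t$.
\end{Prop}

\begin{proof}
The degrees agree by \eqref{eq:r}. For $f\in\Rat$ we have
$\sigma_tf=s_t(f)\sigma_t$, and therefore
\begin{equation}\label{eq:comm}
r_tf=s_t(f)\,r_t+d_{t,t+1}\bigl(s_t(f)-f\bigr).
\end{equation}
Taking $f=1_\nu$ and $f=x_k$ gives $r_t1_\nu=1_{s_t\nu}r_t$ and (R2). The rest
of (R1) is clear.

Now abbreviate the indices $t,t+1,t+2$ to $1,2,3$. We have
\begin{equation}\label{eq:quad}
r_1^2=g_{12}g_{21}-(d_{12}+d_{21})\sigma_1+d_{12}^2=q_{12}-(d_{12}+d_{21})r_1 .
\end{equation}
This is (R3), as $-p_i(x_1,x_2)-p_i(x_2,x_1)=\partial_1\cP_i(x_1,x_2)$.

For (R4), note that
$\sigma_1\sigma_2\sigma_1=g_{12}g_{13}g_{23}\,s_1s_2s_1=\sigma_2\sigma_1\sigma_2$,
and put
\[
X=\sigma_1\sigma_2\sigma_1-d_{23}\sigma_1\sigma_2-d_{12}\sigma_2\sigma_1
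+d_{12}d_{13}d_{23}.
\]
Expanding gives the two identities on the left below, and \eqref{eq:comm} with
\eqref{eq:quad} gives the two on the right:
\begin{align*}
r_1\sigma_2r_1&=X+d_{12}d_{13}r_2,&
r_1d_{23}r_1&=d_{13}q_{12}-(d_{13}d_{21}+d_{12}d_{23})r_1,\\
r_2\sigma_1r_2&=X+d_{13}d_{23}r_1,&
r_2d_{12}r_2&=d_{13}q_{23}-(d_{13}d_{32}+d_{12}d_{23})r_2.
\end{align*}
Since $r_2=\sigma_2-d_{23}$ and $r_1=\sigma_1-d_{12}$, it follows that
\begin{align*}
r_2r_1r_2-r_1r_2r_1={}&(d_{13}d_{23}-d_{13}d_{21}-d_{12}d_{23})\,r_1\\
&+(d_{13}d_{32}+d_{12}d_{23}-d_{12}d_{13})\,r_2+d_{13}(q_{12}-q_{23}).
\end{align*}
The coefficients of $r_1$ and $r_2$ are supported on the $\nu$ with
$\nu_1=\nu_2=\nu_3$, where they equal $\overline{\cP}'_{\nu_1}$ and
$\overline{\cP}''_{\nu_1}$. The last term is supported on the $\nu$ with
$\nu_1=\nu_3\ne\nu_2$, where it equals
$\cP_{\nu_1}(x_1,x_3)\overline{\cQ}_{\nu_1,\nu_2}(x_1,x_2,x_3)$. This is (R4).
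\end{proof}

For each $w\in\sg_m$ choose a reduced word $w=s_{t_1}\cdots s_{t_\ell}$, and put
$\sr_w=\sr_{t_1}\cdots\sr_{t_\ell}$. Let
$\Inv(w)=\{(k,l)\mid k<l,\ w^{-1}(k)>w^{-1}(l)\}$ and, as in the introduction,
\[
c(\nu,w)=\sum_{(k,l)\in\Inv(w)}
\bigl(\#\Omega_{\nu_l,\nu_k}-\delta_{\nu_k,\nu_l}\bigr),\qquad
N(n)=\sum_{\nu\in I^\alpha,\,w\in\sg_m}\dim\gP_{n-2c(\nu,w)}.
\]

\begin{Prop}\label{prop:basis}
The map $\varphi$ is injective. The elements $\se(\nu)\sr_w$ form a basis of
$R(\alpha)$ as a left $\gP$-module, and $\deg\se(\nu)\sr_w=2c(\nu,w)$.
In particular $\dim R(\alpha)_n=N(n)$.
\end{Prop}

\begin{proof}
Modulo words with fewer letters $\sr_t$, the relations let us move $\sx_k$ and
$\se(\nu)$ to the left, apply braid moves, and replace $\sr_t^2$ by $0$.
Braid moves connect any two reduced words of a permutation, and they turn any
non-reduced word into one with two equal adjacent letters
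\cite[Theorem~3.3.1]{BB05}. By induction on the number of letters $\sr_t$, the
elements $\se(\nu)\sr_w$ span $R(\alpha)$ over $\gP$.

The pairs obtained by applying $s_{t_1}\cdots s_{t_{j-1}}$ to $(t_j,t_j+1)$, for
$1\le j\le\ell$, run once through $\Inv(w)$. Hence
\[
\sigma_{t_1}\cdots\sigma_{t_\ell}=g_w\,w,\qquad
\text{where }g_w=\prod_{(k,l)\in\Inv(w)}g_{kl}.
\]
Each component $g_w1_\nu$ is nonzero and homogeneous of degree $2c(\nu,w)$.
As $\se(\nu')\sr_t$ and $1_{\nu'}\sigma_t$ have the same degree for all $\nu'$
and $t$, we get $\deg\se(\nu)\sr_w=2c(\nu,w)$. Expanding the product of the
$r_{t_j}=\sigma_{t_j}-d_{t_j,t_j+1}$ also gives
\[
\varphi(\se(\nu)\sr_w)\in g_w1_\nu\,w+\sum_{\ell(u)<\ell(w)}\gK\,1_\nu\,u .
\]
For fixed $\nu$, the maps $1_\nu u\colon\Pol\to\gK1_\nu\simeq\gK$
$(u\in\sg_m)$ are distinct ring homomorphisms, since they send $x_k$ to
$x_{u(k)}$. By Dedekind's lemma on characters they are linearly independent
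over $\gK$. By triangularity, so are the operators $\varphi(\se(\nu)\sr_w)$.
Different $\nu$ give operators with values in different summands of $\Pol$.
Thus $\varphi$ sends our spanning set to a $\gP$-linearly independent family.
\end{proof}

\section{Geometric realization}\label{sec:geom}

\subsection{Quiver representation varieties}

Let $V=\bigoplus_iV_i$ be an $I$-graded complex vector space with
$\dim V_i=m_i$, and put
\[
\E_\alpha=\bigoplus_{i,j}\bigoplus_{a\in\Omega_{i,j}}\Hom(V_i,V_j),\qquad
G_\alpha=\prod_iGL(V_i),\qquad G=G_\alpha\times(\C^*)^\Omega .
\]
We regard the components $\xi_a$ of $\xi\in\E_\alpha$ as endomorphisms of $V$,
and write $\xi W\subset W'$ if $\xi_aW\subset W'$ for all $a$.
The group $G$ acts by $((g,z)\cdot\xi)_a=z_a\,g\xi_ag^{-1}$, and acts on $V$
through $G_\alpha$. Let $\C_a$ be the character $(g,z)\mapsto z_a$.

For $\nu\in I^\alpha$, let $\F_\nu$ be the variety of complete flags
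$F=(0=F_0\subset\dots\subset F_m=V)$ of graded subspaces such that the line
$F_k/F_{k-1}$ has degree $\nu_k$. These lines form $G$-equivariant line bundles
$\cL_k$. Put
\[
\tF_\nu=\{(\xi,F)\in\E_\alpha\times\F_\nu\mid \xi F_k\subset F_{k-1}
\text{ for all }k\},\qquad
\vZ_{\nu,\nu'}=\tF_\nu\times_{\E_\alpha}\tF_{\nu'} .
\]
Thus $\tF_\nu$ is an equivariant vector bundle over the homogeneous space
$\F_\nu$. We write points of the Steinberg-type variety $\vZ_{\nu,\nu'}$ as
$(\xi,F,F')$. Its projections $\pr_1$ and $\pr_2$ to $\tF_\nu$ and $\tF_{\nu'}$
are proper.

\subsection{The convolution algebra}

Let $H^G_*$ denote equivariant Borel-Moore homology with complex coefficients,
indexed so that $[X]\in H^G_{2\dim X}(X)$. Besides functoriality and the
projection formula, we use the following standard facts. See
\cite[\S2.6]{CG97}, and \cite{EG98} for the passage to the equivariant setting.

\begin{enumerate}
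\item[(H1)] For a closed $G$-stable subset $X'\subset X$, the sequence
$H^G_n(X')\to H^G_n(X)\to H^G_n(X\setminus X')$ is exact.
\item[(H2)] If $X$ is smooth and connected, then
$H^n_G(X)\simeq H^G_{2\dim X-n}(X)$. If $X$ is an equivariant vector bundle
over $G/B$, where $B=T\ltimes U$ with $T$ a torus and $U$ unipotent, then
$H^*_G(X)\simeq H^*_T(\mathrm{pt})$ by restriction to the base point.
\item[(H3)] Let $X$ be smooth. If $\iota\colon D\hookrightarrow X$ is the zero
locus of a transverse equivariant section of a vector bundle $\mathcal N$, then
$\iota_*\iota^*f=c_{\mathrm{top}}(\mathcal N)f$. If $\pi\colon Y\to X$ is the
bundle of lines in an equivariant vector bundle of rank two, then $\pi_*1=0$
and $\pi_*c_1(\vO(-1))=-1$.
\end{enumerate}

By (H2) we may identify
\[
\bigoplus_{\nu}H^*_G(\tF_\nu)=\Pol,\qquad x_k=c_1(\cL_k),\quad\hbar_a=c_1(\C_a).
\]
Define $\gR(\alpha)=\bigoplus_n\gR(\alpha)_n$ by
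\[
\gR(\alpha)_n=\bigoplus_{\nu,\nu'\in I^\alpha}
H^G_{2\dim\tF_\nu-n}(\vZ_{\nu,\nu'}).
\]
Convolution makes $\gR(\alpha)$ a graded $\gH$-algebra and $\Pol$ a graded
module over it \cite[\S2.7]{CG97}. A class $\gamma\in H^G_*(\vZ_{\nu,\nu'})$
acts on $f\in H^*_G(\tF_{\nu'})$ by
\begin{equation}\label{eq:action}
\gamma\star f=(\pr_1)_*(\pr_2^*f\cap\gamma),
\end{equation}
and kills the other summands of $\Pol$. We thus have a homomorphism of graded
$\gH$-algebras $\psi\colon\gR(\alpha)\to\End(\Pol)$.

We use the same distinguished classes as \cite{KKP13}. Let
$\Delta\colon\tF_\nu\to\vZ_{\nu,\nu}$ be the diagonal. Let
$\vZ^{s_t}_{\nu,s_t\nu}$ be the closure of the set of
$(\xi,F,F')\in\vZ_{\nu,s_t\nu}$ such that $F$ and $F'$ differ exactly in the
$t$-th step. Put
\[
e(\nu)=\Delta_*[\tF_\nu],\qquad
\varkappa_k(\nu)=\Delta_*(x_k\cap[\tF_\nu]),\qquad
\tau_t(\nu)=[\vZ^{s_t}_{s_t\nu,\nu}].
\]

\begin{Lem}\label{lem:gen}
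We have $\psi(e(\nu))=1_\nu$, $\psi(\varkappa_k(\nu))=x_k1_\nu$ and
$\psi(\tau_t(\nu))=r_t1_\nu$.
\end{Lem}

\begin{proof}
The first two formulas follow from \eqref{eq:action}, because
$\pr_1\Delta=\pr_2\Delta=\mathrm{id}$. For the third, we show that
$[\vZ^{s_t}_{\nu,s_t\nu}]$ acts by \eqref{eq:r}.

Let $\iota\colon D\hookrightarrow\tF_\nu$ be the locus where
$\xi F_{t+1}\subset F_{t-1}$. For $(\xi,F)\in\tF_\nu$, each $\xi_a$ induces a
map $F_{t+1}/F_t\to F_t/F_{t-1}$, which is zero unless
$a\in\Omega_{\nu_{t+1},\nu_t}$. So $D$ is the kernel of the surjection
\[
\tF_\nu\longrightarrow\bigoplus_{a\in\Omega_{\nu_{t+1},\nu_t}}
\Hom(\cL_{t+1},\cL_t)\otimes\C_a
\]
of equivariant vector bundles on $\F_\nu$. By (H3), $\iota_*\iota^*$ is
multiplication by $\prod_a(x_t-x_{t+1}+\hbar_a)$, the first factor in
\eqref{eq:r}.

Let $Y$ be the set of $(\xi,F,F')$ with $(\xi,F)\in D$, $F'\in\F_{s_t\nu}$ and
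$F'_k=F_k$ for $k\ne t$. It is a closed subvariety of $\vZ_{\nu,s_t\nu}$.
The projection $\pi\colon Y\to D$ is an isomorphism if $\nu_t\ne\nu_{t+1}$, and
is the bundle of lines in $F_{t+1}/F_{t-1}$ otherwise. Hence $Y$ is smooth and
irreducible. If $(\xi,F,F')\in\vZ_{\nu,s_t\nu}$ and the flags differ exactly in
the $t$-th step, then $\xi F_{t+1}\subset F_t\cap F'_t=F_{t-1}$. Such triples
therefore form a nonempty open subset of $Y$, and $Y=\vZ^{s_t}_{\nu,s_t\nu}$.
Restricting $\pr_2$ to $Y$, we obtain
\[
[Y]\star f=\iota_*\pi_*\pr_2^*f .
\]
It remains to see that $\pi_*\pr_2^*f$ is $\iota^*s_t(f)$ or
$\iota^*\partial_tf$ in the two cases of \eqref{eq:r}.

If $\nu_t\ne\nu_{t+1}$, then $F_{t+1}/F_{t-1}$ is the direct sum of
$F_t/F_{t-1}$ and $F'_t/F_{t-1}$. So $\pr_2^*\cL_k\simeq\pi^*\iota^*\cL_{s_t(k)}$
for all $k$, and $\pi_*\pr_2^*f=\iota^*s_t(f)$.

If $\nu_t=\nu_{t+1}$, write $f=f_0+x_tf_1$ with $f_0,f_1$ invariant under
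$s_t$, so that $\partial_tf=-f_1$. An $s_t$-invariant element of $\gP$ is a
polynomial over $\gH$ in the Chern classes of $F_{t+1}/F_{t-1}$ and of the
$\cL_k$ with $k\ne t,t+1$. On $Y$ these bundles are the same for $F$ and for
$F'$. Hence
\[
\pr_2^*f=\pi^*\iota^*f_0+c_1(\vO(-1))\,\pi^*\iota^*f_1,
\]
and (H3) gives $\pi_*\pr_2^*f=-\iota^*f_1=\iota^*\partial_tf$.
\end{proof}

\subsection{The dimension inequality}

\begin{Lem}\label{lem:bound}
For every $n$ we have $\dim\gR(\alpha)_n\le N(n)$.
\end{Lem}

\begin{proof}
Fix $\nu$. For $w\in\sg_m$, let $\vO_w$ be the $G$-orbit formed by the pairs of
flags
\[
F_k=\langle v_1,\dots,v_k\rangle,\qquad
F'_k=\langle v_{w(1)},\dots,v_{w(k)}\rangle,
\]
where $(v_k)$ is a basis of $V$ with $v_k\in V_{\nu_k}$. Any two complete flags
in a vector space have a common adapted basis. Applying this in each $V_i$, we
see that the $\vO_w$ cover $\bigsqcup_{\nu'}\F_\nu\times\F_{\nu'}$.
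Let $Z_w$ be the preimage of $\vO_w$ in $\bigsqcup_{\nu'}\vZ_{\nu,\nu'}$.

Fix a basis as above, and let $E_{kl}$ be the matrix unit sending $v_l$ to
$v_k$. The fiber of $\tF_\nu$ over $F$ has a basis consisting of one copy of
$E_{kl}$ for each $k<l$ and each $a\in\Omega_{\nu_l,\nu_k}$. The Lie algebra of
the stabilizer of $F$ in $G_\alpha$ has as a basis the $E_{kl}$ with $k\le l$
and $\nu_k=\nu_l$. In both cases, imposing the same condition for $F'$ removes
exactly the basis vectors with $(k,l)\in\Inv(w)$. Therefore $Z_w$ is an
equivariant vector bundle over $\vO_w$, and
\[
\dim\tF_\nu-\dim Z_w=\sum_{(k,l)\in\Inv(w)}\#\Omega_{\nu_l,\nu_k}
-\sum_{(k,l)\in\Inv(w)}\delta_{\nu_k,\nu_l}=c(\nu,w).
\]
The stabilizer of $(F,F')$ in $G_\alpha$ is upper triangular and contains the
diagonal matrices. So the stabilizer in $G$ is $T\ltimes U$, with
$T=(\C^*)^m\times(\C^*)^\Omega$ and $U$ unipotent. By (H2),
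\[
H^G_{2\dim\tF_\nu-n}(Z_w)\simeq H_T^{\,n-2c(\nu,w)}(\mathrm{pt})
\simeq\gP_{n-2c(\nu,w)} .
\]
List the orbits in order of increasing dimension. The union of each initial
segment is closed, so repeated use of (H1) gives
\[
\sum_{\nu'}\dim H^G_{2\dim\tF_\nu-n}(\vZ_{\nu,\nu'})
\le\sum_{w}\dim\gP_{n-2c(\nu,w)} .
\]
Now sum over $\nu$.
\end{proof}

\begin{Thm}[{\cite[Theorem 2.8]{KKP13}}]\label{thm:main}
For every quiver $Q$ as in Section~\ref{sec:KLR} and every $\alpha$, the
assignment
\[
\se(\nu)\mapsto e(\nu),\qquad
\sx_k\se(\nu)\mapsto\varkappa_k(\nu),\qquad
\sr_t\se(\nu)\mapsto\tau_t(\nu)
\]
extends uniquely to an isomorphism of graded $\gH$-algebras
$\Theta\colon R(\alpha)\to\gR(\alpha)$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:gen}, the image of $\psi$ contains the image of $\varphi$.
Both maps are graded, so $\varphi(R(\alpha)_n)\subset\psi(\gR(\alpha)_n)$.
Proposition~\ref{prop:basis} and Lemma~\ref{lem:bound} give
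\[
N(n)=\dim\varphi(R(\alpha)_n)\le\dim\psi(\gR(\alpha)_n)
\le\dim\gR(\alpha)_n\le N(n).
\]
As $N(n)$ is finite, $\psi$ is injective and has the same image as the
injective map $\varphi$. Hence $\Theta=\psi^{-1}\varphi$ is an isomorphism of
graded $\gH$-algebras. It has the stated values by Lemma~\ref{lem:gen}, and it
is unique because these values are prescribed on generators.
\end{proof}

\section{Consequences}

The structural facts from which the earlier proofs start are now corollaries.

\begin{Cor}\label{cor:free}
The algebra $\gR(\alpha)$ acts faithfully on $\Pol$ and vanishes in odd
degrees. It is a free left $\gP$-module with basis
$\{\Theta(\se(\nu)\sr_w)\mid\nu\in I^\alpha,\ w\in\sg_m\}$.
\end{Cor}

\begin{proof}
The injectivity of $\psi$ was shown in the proof of Theorem~\ref{thm:main}.
The rest is Proposition~\ref{prop:basis}, transported by $\Theta$.
\end{proof}

\begin{Rem}
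Suppose that $a_{ii}\ne0$ for all $i$. In \cite[Section~3]{KKP13} the
isomorphism $\Theta$ is used to match the lower global bases of
$U^-_{\mathbb A}(\mathfrak g)$ and $V_{\mathbb A}(\lambda)$ with the
indecomposable projective graded modules over $R(\alpha)$ and its cyclotomic
quotients. Theorem~\ref{thm:main} supplies the same isomorphism, so that
deduction applies unchanged.
\end{Rem}

\begin{Rem}
The proof never divides by an integer, and it uses no genericity of the
$\hbar_a$, since $x_k-x_l+\hbar_a\ne0$ for $k\ne l$ in any case. It therefore
works word for word with coefficients in any field, and with $(\C^*)^\Omega$
replaced by any subtorus $H'$. One takes $\gH=H^*_{H'}(\mathrm{pt})$ and
$\hbar_a=c_1(\C_a)$.
\end{Rem}

\end{document}
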